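# A short proof of posterior contraction for Gaussian process priors with subspace projection in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Odin, Bachoc and Lagnoux obtained near minimax contraction rates for a rescaled squared exponential process composed with a random projection, when both the ambient and the intrinsic dimension grow with the sample size. We give a short, self-contained proof of their theorem for density estimation and for regression with fixed or random design. A single count of Taylor coefficients of the sample paths provides the sieve, its entropy and the small ball probability. The proof also allows intrinsic dimension $o(\log n/\log\log n)$ instead of $O(\sqrt{\log n})$, and it replaces an exponential factor in this dimension by a polynomial one.

## 1 Introduction

Consider an unknown function of $d$ variables, of smoothness $\beta$, that depends on its argument only through $d^*$ linear forms. One hopes to estimate it at the rate $n^{-\beta/(2\beta+d^*)}$ without knowing $\beta$, $d^*$ or the linear forms.

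In fixed dimension, a squared exponential process with random scale adapts to $\beta$ [VZ09], and a random projection adds adaptation to $d^*$ [Tok11]. For variable selection, growing dimensions are treated in [JT21, CR24]. Odin, Bachoc and Lagnoux [OBL24, Theorem 3.1] treat arbitrary subspaces, with $d^*$ up to order $\sqrt{\log n}$ and $d$ up to roughly $n^{d^*/(2\beta+d^*)}$.

Their proof is the only one we know. It applies the testing theorem of [GGV00] to a sieve built from reproducing kernel Hilbert spaces (RKHS). It uses Borell's inequality, nesting and perturbation properties of these spaces, three dimension-dependent estimates from [CR24], and four lemmas on the orthogonal group.

The aim of this article is to prove the theorem without these tools. There are three simplifications.

- **We cover the sample paths rather than an RKHS ball.** With overwhelming probability, a path is determined up to $1/n$ by a controlled number of rounded Taylor coefficients. This gives the sieve and its entropy. The pigeonhole principle then gives the small ball probability.
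- **We merge scale and orientation into one matrix.** A draw from the prior is $x\mapsto W(Hx)$, where the law of $W$ does not depend on the $b\times d$ matrix $H$. The volume bound in $\mathbb R^{bd}$ is then all the geometry we need.
- **We treat the three models at once.** One posterior inequality, proved without tests, covers all of them.

Several ingredients have well-known sources. The series for the Gaussian kernel and its use on small balls appear in the RKHS covering bounds of Kühn [Küh11] and Steinwart and Fischer [SF21], which are the closest precedents for Lemma 5.2. The link between covering and small balls is classical [KL93]. Lemma 5.1 combines the square-root argument of [BSW99, Wal04] with a Cauchy–Schwarz change of measure as in [NJG20]. Lemma 5.3 uses the alternating Gaussian kernel of [ES13] and a crude form of Whitney's extension [Whi34]. We prove everything we need from these sources.

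Section 2 describes the models and Section 3 states the main result. Section 4 derives the subspace recovery result of [OBL24] from it. The proofs are in the Appendix.

## 2 Problem formulation

### 2.1 Notation and definitions

We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, $\mathbb U_d$ for the closed unit ball of $\mathbb R^d$, and $L:=\log n$. The set of $b\times d$ matrices with orthonormal rows is $\mathbb V_{b,d}$.

For $\beta>0$, let $k$ be the largest integer strictly less than $\beta$. The Hölder ball $\mathfrak C^\beta(\mathbb U_b;K)$ consists of the functions $g$ such that $\|\partial^\alpha g\|_\infty\le K$ for $|\alpha|\le k$, and
$$|\partial^\alpha g(x)-\partial^\alpha g(y)|\le K|x-y|_\infty^{\beta-k}\qquad\text{for }|\alpha|=k .$$

We use the following **volume bound**. For $0<\zeta\le r$, any subset of a ball of radius $r$ in an $N$-dimensional normed space has a $\zeta$-net consisting of at most $(3r/\zeta)^N$ of its own points. To see this, take a maximal $\zeta$-separated subset and compare volumes.

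The letter $C$ denotes a constant that may change from line to line. It may depend on the constants in the models and the assumptions, but never on $n$ or on a dimension. All estimates are for $n$ large enough.

### 2.2 Bayesian framework for density estimation and regression

The parameter is a continuous function $f$ on $\mathbb U_{d_n}$, with true value $f_n^*$. Each model comes with a loss $\ell_n(f)$.

***Density estimation.*** We observe $n$ independent draws from $p_f:=e^f/\int_{\mathbb U_{d_n}}e^f$. The loss is the Hellinger distance $\ell_n(f):=\|\sqrt{p_f}-\sqrt{p_{f_n^*}}\|_2$.

***Regression with fixed design.*** We observe $Y_i=f(x_i)+\epsilon_i$, $1\le i\le n$, where $x_i\in\mathbb U_{d_n}$ and the errors are independent $\mathcal N(0,\sigma^2)$ with $\sigma>0$ known. The loss is given by $\ell_n(f)^2:=n^{-1}\sum_i(f-f_n^*)(x_i)^2$.

***Regression with random design.*** The covariates are now drawn independently from a law $G_n$ on $\mathbb U_{d_n}$, independently of the errors. For a fixed $Q>0$, set $f^Q:=(f\vee-Q)\wedge Q$ and $\ell_n(f):=\|f^Q-(f_n^*)^Q\|_{L^2(G_n)}$.

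Let $\mathcal D_n$ denote the data and $\mathbb E_n^*$ the expectation under $f_n^*$. The posterior *contracts at rate* $\varepsilon_n$ if $\mathbb E_n^*\Pi_n(\ell_n(f)>M\varepsilon_n\mid\mathcal D_n)\to0$ for every large enough constant $M$.

## 3 Main result for the functional parameter

**Assumption 3.1** (Sparsity and smoothness). We have $f_n^*(x)=g_n^*(V_n^*x)$, where $V_n^*\in\mathbb V_{d_n^*,d_n}$ and $g_n^*\in\mathfrak C^\beta(\mathbb U_{d_n^*};K_n)$. Here $\beta>0$ is fixed, and $K_n\ge1$ grows at most polynomially.

### 3.1 Prior specification

Let $W_b$ be the centered Gaussian process on $\mathbb R^b$ with covariance $e^{-\|s-t\|^2}$. Draw a dimension $\Gamma$ and a scale $A>0$. Independently, draw a Haar orthogonal matrix of size $d_n$, and let $V$ consist of its first $\Gamma$ rows. With the processes $W_b$ independent of these variables, the prior $\Pi_n$ is the joint law of $\Gamma$, $A$, $V$ and
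$$f(x)=W_\Gamma(AVx),\qquad x\in\mathbb U_{d_n}.$$
This is the prior of [OBL24] in matrix notation. Put $\psi_b(a):=a^b(\log a)^{b+1}$ for $a\ge1$.

**Assumption 3.2** (Prior on the dimension). The variable $\Gamma$ takes values in $\{1,\dots,\bar d_n\}$, where $\bar d_n\le d_n$, and $\Pi_n(\Gamma=d_n^*)\ge1/n$.

**Assumption 3.3** (Rescaling measures). There are positive constants $a_0,D_1,\dots,D_4$ such that, for all $n$ and $b\le\bar d_n$, the density $\pi_{n,b}$ of $A$ given $\Gamma=b$ satisfies
$$D_1e^{-D_2\psi_b(a)}\le\pi_{n,b}(a)\le D_3e^{-D_4\psi_b(a)}\qquad\text{for }a\ge a_0 .$$

This is the rescaling assumption of [OBL24] in the form in which it is used there. The threshold $a_0$ is uniform, and the bounds hold for every value that $\Gamma$ can take.

### 3.2 Posterior consistency

**Assumption 3.4** (Growth of the dimensions). We have $\bar d_n=o(\log n/\log\log n)$, and $d_n$ grows at most polynomially.

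With $\kappa_n:=\beta(d_n^*+1)/(2\beta+d_n^*)$, define
$$\delta_n:=K_n(d_n^*)^\beta\,n^{-\frac{\beta}{2\beta+d_n^*}}(\log n)^{\kappa_n}+\sqrt{\frac{\bar d_n\,d_n\log n}{n}} .$$

**Theorem 3.1.** *Under Assumptions 3.1–3.4, in each of the three models, there is a constant $M$ such that, for all large $n$,*
$$\mathbb E_n^*\,\Pi_n\big(\ell_n(f)>M\delta_n\mid\mathcal D_n\big)\le3e^{-n\delta_n^2}.$$
*Moreover $n\delta_n^2\to\infty$, so the posterior contracts at rate $\delta_n$.*

The main theorem of [OBL24] is the following special case.

**Corollary 3.2.** *Suppose that Assumptions 3.1–3.3 hold and that*
$$\bar d_n\lesssim\sqrt{\log n},\qquad d_n\lesssim K_n^4\,n^{\frac{d_n^*}{2\beta+d_n^*}}(\log n)^{2\kappa_n-2}.$$
*Then, for any $C_\varepsilon\ge2^\beta$ and in each of the three models, the posterior contracts at rate*
$$\varepsilon_n:=C_\varepsilon^{d_n^*}K_n^2\,n^{-\frac{\beta}{2\beta+d_n^*}}(\log n)^{\kappa_n}.$$

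*Proof.* Since $\kappa_n\le\beta\vee\frac12$, Assumption 3.4 holds. The first term of $\delta_n$ is at most $\varepsilon_n$, because $d_n^*\le2^{d_n^*}$ and $K_n\ge1$. The square of the second term is $O(\varepsilon_n^2\bar d_n/\log n)=o(\varepsilon_n^2)$. Hence $\delta_n\le2\varepsilon_n$ for large $n$. ∎

**Remark 3.1.** In the July 2025 version of [OBL24], the entropy of a $b$-dimensional piece of the sieve is bounded by a multiple of $C^bb^{4b}(\log n)^{b+1}n\varepsilon_n^2$. This bound is then applied to the covering number rather than to its logarithm. As written, that computation therefore does not give entropy $O(n\varepsilon_n^2)$. Lemma 5.2 loses no such factor, so our proof also completes this step.

## 4 Subspace recovery

This section is not needed for Theorem 3.1. We consider density estimation or random design regression, with $d$, $d^*$, $V^*$, $g^*$ and $K$ independent of $n$, so that $\delta_n\to0$.

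For density estimation, define $F$ by $F(V^*x)=\sqrt{p_{f^*}(x)}$ and set $\gamma:=1$. For regression, set $F:=(g^*)^Q$ and suppose that the design density is at least $\gamma>0$. The following detectability condition is that of [OBL24].

**Assumption 4.1.** There are $D>0$ and $\rho\in(0,1)$ with the following property. For each unit vector $v\in\mathbb R^{d^*}$, there is a point $o$ with $\|o\|\le1-\rho$ such that
$$\int_{-l/2}^{l/2}\big(F(t+\tau v)-c\big)^2d\tau\ge Dl^3\qquad\text{whenever }\|t-o\|<\rho/2,\ \ 0<l\le\rho,\ \ c\in\mathbb R .$$

Let $\vartheta(V):=\max\{\|V^*\nu\|:\|\nu\|\le1,\ V\nu=0\}$. If $\Gamma<d^*$, then $\vartheta(V)=1$. Otherwise $\vartheta(V)=\sin\theta_1$, where $\theta_1\ge\dots\ge\theta_{d^*}$ are the principal angles between the row spaces of $V^*$ and $V$.

**Theorem 4.1.** *Under Assumptions 3.1–3.3 and 4.1, and with $M$ as in Theorem 3.1,*
$$\mathbb E_n^*\,\Pi_n\Big(\vartheta(V)>(\gamma D)^{-1/2}(d/\rho^2)^{(d+2)/4}M\delta_n\ \Big|\ \mathcal D_n\Big)\to0 .$$

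In particular, the posterior mass of $\{\Gamma<d^*\}$ vanishes. Two of the subspace losses in [OBL24] equal $2\sin(\theta_1/2)\le\sqrt2\,\vartheta(V)$, and the third is $(2\sum_i\sin^2\theta_i)^{1/2}\le\sqrt{2d^*}\,\vartheta(V)$. We thus recover their Theorem 4.1, with $M\delta_n$ in place of $\varepsilon_n$.

## 5 Appendix

### 5.1 Proof of Theorem 3.1

We drop the index $n$ except on $a_n$, which is defined by $a_n^{2\beta+d^*}L^{d^*+1}=n$. The first term of $\delta$ is then $K(d^*)^\beta a_n^{-\beta}$. Assumption 3.4 gives $a_n\to\infty$, and clearly $a_n\le n^{1/(2\beta+1)}$. Hence $T:=n\delta^2$ satisfies
$$T\ge K^2(d^*)^{2\beta}a_n^{d^*}L^{d^*+1},\qquad T\ge\bar d\,d\,L,\qquad n^{1/(2\beta+1)}\le T\le n^C. \tag{5.1}$$
In particular $T\to\infty$ and $1/n\le\delta$.

Let $\lambda$ be the model constant of Lemma 5.1. We will find $\eta=C_0\delta$, with $C_0\ge2$ constant, and a finite set of functions $\mathcal F$ whose closed uniform $\eta$-neighborhood $\mathbb B$ satisfies
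$$\Pi(\|f-f^*\|_\infty\le\eta)\ge e^{-n\eta^2}, \tag{5.2}$$
$$\Pi(\mathbb B^c)\le e^{-4\lambda n\eta^2}, \tag{5.3}$$
$$\log|\mathcal F|\le CT. \tag{5.4}$$
Lemma 5.1, applied with $R=M\delta$ and $M$ large, then gives the theorem.

#### 5.1.1 Prior mass condition (5.2)

Let $b=d^*$. We have $\Pi(\Gamma=b)\ge1/n\ge e^{-T}$, and we now condition on $\Gamma=b$.

*Scale.* By (5.1), $\psi_b(a_n)\le T$. Assumption 3.3 shows that $A\in[a_n/2,a_n]$ with probability at least $D_1e^{-D_2T}$.

*Path.* Fix $a\in[a_n/2,a_n]$, so that $a\le\psi_b^{-1}(T)$. By (5.1), the function $u$ that Lemma 5.3 provides for $g^*$ has $\|u\|_2^2\le CT$ and approximation error at most $C\delta$. Lemma 5.2(ii) gives
$$\mathbb P\Big(\sup_{y\in\mathbb U_b}|W_b(ay)-g^*(y)|\le C\delta\Big)\ge e^{-CT}.$$

*Orientation.* For $0<\zeta\le1$, the volume bound covers $\mathbb V_{b,d}$ by at most $(3/\zeta)^{bd}$ balls of radius $\zeta$ centered in $\mathbb V_{b,d}$. Right multiplication by orthogonal matrices is transitive on $\mathbb V_{b,d}$, and it preserves both distances and the law of $V$. All such balls therefore have the same mass, and
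$$\mathbb P(\|V-V^*\|\le\zeta)\ge(\zeta/3)^{bd}.$$
On this event, $|g^*(Vx)-g^*(V^*x)|\le K\sqrt b\,\zeta^{\beta\wedge1}$ for all $x\in\mathbb U_d$. Take $\zeta=n^{-C}$ with $C$ large. The error is then at most $1/n$, and the probability is at least $e^{-CbdL}\ge e^{-CT}$.

By independence, $\Pi(\|f-f^*\|_\infty\le C\delta)\ge e^{-CT}$. This gives (5.2) for $C_0$ large.

#### 5.1.2 Sieve condition (5.3)

Let $T':=C_1T$, with $C_1$ chosen below. For $b\le\bar d$, put $r_b:=\psi_b^{-1}(T')$. Let $\mathcal N_b$ be the set given by Lemma 5.2(i) for $T'$; its members are $n^{C_2}$-Lipschitz on $r_b\mathbb U_b$. Let $\mathcal H_b$ be an $n^{-C_2-1}$-net of $\{H\in\mathbb R^{b\times d}:\|H\|\le r_b\}$ given by the volume bound. Define
$$\mathcal F:=\{x\mapsto w(Hx):\ b\le\bar d,\ w\in\mathcal N_b,\ H\in\mathcal H_b\}.$$

Suppose that $\Gamma=b$, that $A\le r_b$, and that $W_b$ is within $1/n$ of some $w\in\mathcal N_b$ on $r_b\mathbb U_b$. Choose $H\in\mathcal H_b$ closest to $AV$. Then, for $x\in\mathbb U_d$,
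$$|W_b(AVx)-w(Hx)|\le1/n+n^{C_2}\|AV-H\|\le2/n\le\eta,$$
so $f\in\mathbb B$.

By Lemma 5.2, $r_b\ge\sqrt L\ge a_0\vee e$. Since $\psi_b'\ge1$ on $[e,\infty)$,
$$\Pi(\mathbb B^c)\le e^{-T'}+\max_b\int_{r_b}^\infty D_3\,\psi_b'(a)\,e^{-D_4\psi_b(a)}da=e^{-T'}+\frac{D_3}{D_4}e^{-D_4T'}.$$
This gives (5.3) for $C_1$ large.

#### 5.1.3 Entropy condition (5.4)

We have $|\mathcal N_b|\le e^{T'}$. Since $r_b\le T'\le n^C$, the volume bound and (5.1) give
$$|\mathcal H_b|\le(3r_bn^{C_2+1})^{bd}\le e^{CT}.$$
Summing over $b\le\bar d\le T$ gives (5.4). ∎

### 5.2 Proof of Theorem 4.1

As in [OBL24], we integrate over a cube. Suppose that $\vartheta:=\vartheta(V)>0$, and let $\nu$ be a unit vector attaining the maximum. Apply Assumption 4.1 to $v:=V^*\nu/\vartheta$. Take a cube of side $l:=\rho/\sqrt d$, centered at $(V^*)^\top o$, with an edge parallel to $\nu$. It is contained in $\mathbb U_d$.

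This cube is a union of segments $\{y+\tau\nu:|\tau|\le l/2\}$. Here $y$ ranges over a cross-section of volume $l^{d-1}$ and satisfies $\|V^*y-o\|<\rho/2$. Since $V\nu=0$, the function $\sqrt{p_f}$, or $f^Q$, equals a constant $c$ on each segment. Assumption 4.1 gives
$$\int_{-l/2}^{l/2}\big(F(V^*y+\tau\vartheta v)-c\big)^2d\tau\ge\vartheta^{-1}D(\vartheta l)^3 .$$
Hence $\ell_n(f)^2\ge\gamma D\vartheta^2l^{d+2}$, and Theorem 3.1 concludes the proof. ∎

### 5.3 Lemmas

**Lemma 5.1** (Posterior inequality). *In each model there is a constant $\lambda\ge1$, depending only on $\sigma$ and $Q$, with the following property. Let $\eta,R>0$, and let $\mathbb B$ be the closed uniform $\eta$-neighborhood of a finite set $\mathcal F$. If (5.2) holds, then*
$$\mathbb E^*\Pi(\ell(f)>R\mid\mathcal D)\le e^{-n\eta^2}+e^{3\lambda n\eta^2}\Big(\Pi(\mathbb B^c)+|\mathcal F|\,e^{-nR^2/(2\lambda)}\Big).$$

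*Proof.* Let $q_f>0$ be the joint density of the data, and put $q^*:=q_{f^*}$. For random design, the covariates are given the dominating measure $G_n$. We use only two properties of the models:
$$\int\frac{q_f^2}{q_g}\le e^{\lambda n\|f-g\|_\infty^2},\qquad\int\sqrt{q_fq^*}\le e^{-n\ell(f)^2/\lambda}. \tag{5.5}$$
Both integrals factor over the observations.

- For density estimation, let $v=f-g$ and let $X,X'$ be independent with density $p_f$. The first factor is $\mathbb Ee^{v(X)}\,\mathbb Ee^{-v(X')}=\mathbb E\cosh(v(X)-v(X'))\le e^{2\|v\|_\infty^2}$. The second is $1-\ell(f)^2/2$.
- For two normal laws of variance $\sigma^2$ whose means differ by $t$, the factors are $e^{t^2/\sigma^2}$ and $e^{-t^2/(8\sigma^2)}$. This settles fixed design.
- For random design, integrate these two expressions against $G_n$. For the second, note that truncation reduces $|t|$ and makes it at most $2Q$. By convexity, $e^{-t^2/(8\sigma^2)}\le1-t^2/\lambda$ on that range if $\lambda$ is large.

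Write $q_B:=\int_Bq_f\,d\Pi(f)$, and let $\bar q$ be the same integral over all $f$, so that $\Pi(B\mid\mathcal D)=q_B/\bar q$. Let $B^*$ be the ball in (5.2). Jensen's inequality and (5.5) give
$$\mathbb E^*\frac{q^*}{\bar q}\le\frac1{\Pi(B^*)}\sup_{f\in B^*}\int\frac{(q^*)^2}{q_f}\le e^{2\lambda n\eta^2}.$$
By Markov's inequality, outside an event of probability at most $e^{-n\eta^2}$,
$$\Pi(B\mid\mathcal D)\le e^{3\lambda n\eta^2}q_B/q^*\qquad\text{for all }B. \tag{5.6}$$
Since $\mathbb E^*[q_B/q^*]=\Pi(B)$, this accounts for $\mathbb B^c$.

The set $\mathbb B\cap\{\ell>R\}$ is a union of at most $|\mathcal F|$ nonempty sets $B$ of uniform diameter at most $2\eta$. Fix one of them and pick $g\in B$. Two applications of Cauchy–Schwarz, followed by (5.5), give
$$\Big(\int\sqrt{q^*q_B}\Big)^2\le\int\sqrt{q^*q_g}\cdot\int\sqrt{\frac{q^*}{q_g}}\;q_B\le e^{-nR^2/\lambda}\sup_{f\in B}\Big(\int\frac{q_f^2}{q_g}\Big)^{1/2}\le e^{-nR^2/\lambda+2\lambda n\eta^2}.$$
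Now use $\Pi(B\mid\mathcal D)\le\Pi(B\mid\mathcal D)^{1/2}$ and $\mathbb E^*\sqrt{q_B/q^*}=\int\sqrt{q^*q_B}$. On the event (5.6), each $B$ contributes at most $e^{5\lambda n\eta^2/2-nR^2/(2\lambda)}$ to the expectation. ∎

In the next two lemmas, $\varphi$ is the density of $\mathcal N(0,I_b/4)$.

**Lemma 5.2** (Sample paths). *Fix $s\ge1$ and suppose that $\bar d_n=o(L/\log L)$. There is a constant $C$, depending only on $s$, such that the following holds for all large $n$, all $b\le\bar d_n$ and all $T\in[n^{1/s},n^s]$. The radius $r:=\psi_b^{-1}(T)$ satisfies $\sqrt L\le r\le T$, and:*

*(i) There is a set $\mathcal N$ of at most $e^T$ functions on $r\mathbb U_b$, all $n^C$-Lipschitz, such that $W_b$ is within uniform distance $1/n$ of $\mathcal N$ with probability at least $1-e^{-T}$.*

*(ii) For every $u\in L^2(\mathbb R^b)$,*
$$\mathbb P\Big(\sup_{r\mathbb U_b}|W_b-\varphi*u|\le2/n\Big)\ge e^{-4T-\|u\|_2^2/2}.$$

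*Proof.* From $T=r^b(\log r)^{b+1}\le r^{3b}$ we get
$$L\le3s\,b\log r. \tag{5.7}$$
Since $b=o(L/\log L)$, it follows that $r\ge\sqrt L\ge3$, and hence $2^b\le r^b\le T$. Let $\mathcal X$ be a $\sqrt L$-net of $r\mathbb U_b$ with
$$|\mathcal X|\le(3r/\sqrt L)^b\le T.$$

*Expansion.* For $x\in\mathbb C^b$, put
$$S_\xi(x):=e^{-\sum_ix_i^2}\sum_{\alpha\in\mathbb N^b}\xi_\alpha\frac{(\sqrt2\,x)^\alpha}{\sqrt{\alpha!}} .$$
If $|\xi_\alpha|\le B\,4^{|\alpha|}$ for all $\alpha$, then $S_\xi$ is entire, and Cauchy–Schwarz gives
$$|S_\xi(x)|\le Be^{\|x\|^2}\Big(\sum_\alpha2^{-|\alpha|}\Big)^{1/2}\Big(\sum_\alpha\frac{64^{|\alpha|}|x^\alpha|^2}{\alpha!}\Big)^{1/2}=B\,2^{b/2}e^{33\|x\|^2}. \tag{5.8}$$
When the $\xi_\alpha$ are independent standard normal variables, such a $B$ exists almost surely, and $S_\xi$ has covariance $e^{-\|x-y\|^2}$ on $\mathbb R^b$. We may therefore take $W_b$ to be entire.

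For an entire function $w$ that is real on $\mathbb R^b$, and for $z\in\mathcal X$, define coefficients $\xi_\alpha(w,z)$ by $w(z+x)=S_\xi(x)$. By stationarity, every $\xi_\alpha(W_b,z)$ is standard normal. Let $\mathcal W$ be the set of those $w$ for which
$$|\xi_\alpha(w,z)|\le T\,2^{|\alpha|}\qquad\text{for all }z\in\mathcal X\text{ and all }\alpha .$$
A union bound, together with $4^j\ge1+2j$, gives
$$\mathbb P(W_b\notin\mathcal W)\le2|\mathcal X|\,e^{-T^2/2}\sum_\alpha e^{-|\alpha|}\le2T^2e^{-T^2/2}\le e^{-T}.$$
By (5.8), each $w\in\mathcal W$ is bounded by $T2^{b/2}e^{33(\sqrt L+1)^2}\le n^C$ at all complex points within distance $1$ of $r\mathbb U_b$. Cauchy's estimate on complex lines shows that $w$ is $n^C$-Lipschitz on $r\mathbb U_b$.

*Counting.* Let $m:=\lceil CL\rceil$, with $C$ large, and split $[-T2^m,T2^m]$ into $4^m$ intervals of length $2T2^{-m}$. Put two members of $\mathcal W$ in the same class if, for every $z\in\mathcal X$ and $|\alpha|\le m$, their coefficients lie in the same interval. Two functions $w,w'$ in the same class satisfy
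$$|\xi_\alpha(w,z)-\xi_\alpha(w',z)|\le2T2^{-m}4^{|\alpha|}\qquad\text{for all }z\text{ and }\alpha .$$
For $|\alpha|>m$, this follows from the definition of $\mathcal W$. By (5.8), their uniform distance on $r\mathbb U_b$ is at most $2T2^{-m}2^{b/2}e^{33L}\le1/n$.

Let $\mathcal N$ contain one member of each class. We have $\binom{m+b}{b}\le(2em/b)^b$, and (5.7) gives $m\le Cb\log r$. Therefore
$$\log|\mathcal N|\le m\log4\cdot|\mathcal X|\binom{m+b}{b}\le Cb\log r\,\Big(\frac{Cr\log r}{\sqrt L}\Big)^b=Cb\Big(\frac C{\sqrt L}\Big)^bT\le T$$
for large $n$, uniformly in $b$. This proves (i).

*Small balls.* By (i), some uniform ball of radius $1/n$ has probability at least $e^{-T}(1-e^{-T})\ge e^{-2T}$. Two independent copies $W,W'$ of $W_b$ both fall in it with probability at least $e^{-4T}$. Since $(W-W')/\sqrt2$ has the law of $W_b$, the symmetric set $E:=\{w:\sup_{r\mathbb U_b}|w|\le2/n\}$ satisfies $\mathbb P(W_b\in E)\ge e^{-4T}$.

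It remains to make the usual Cameron–Martin shift. Since $\varphi*\varphi(t)=\pi^{-b/2}e^{-\|t\|^2}$, we can write $W_b(t)=\pi^{b/4}\int\varphi(t-y)\,\omega(dy)$ for a white noise $\omega$. The variable $\chi:=\pi^{-b/4}\int u\,d\omega$ has $\mathbb E\chi^2\le\|u\|_2^2$ and $\mathbb E[\chi W_b(t)]=\varphi*u(t)$. Tilting by $e^{-\chi-\mathbb E\chi^2/2}$ thus shifts $W_b$ by $-\varphi*u$. By symmetry,
$$\mathbb P(W_b-\varphi*u\in E)=e^{-\mathbb E\chi^2/2}\,\mathbb E\big[\mathbf 1_E(W_b)\cosh\chi\big]\ge e^{-\|u\|_2^2/2-4T}.$$
This proves (ii). ∎

**Lemma 5.3** (Approximation). *Let $g\in\mathfrak C^\beta(\mathbb U_b;K)$ and $a>0$. There is $u\in L^2(\mathbb R^b)$ such that*
$$\sup_{x\in\mathbb U_b}|\varphi*u(ax)-g(x)|\le CKb^\beta a^{-\beta},\qquad\|u\|_2^2\le CK^2b^\beta(4a)^b,$$
*where $C$ depends only on $\beta$.*

*Proof.* Let $P_x$ be the Taylor polynomial of $g$ of degree $k$ at $x\in\mathbb U_b$, and put $K':=eKb^{\beta/2}$. For $\|y\|\le2$, set $\tilde g(y):=P_z(y)$, where $z$ is the point of $\mathbb U_b$ nearest to $y$. For $\|y\|>2$, set $\tilde g(y):=0$. Then $|\tilde g|\le K'$. We claim that
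$$|\tilde g(y)-P_x(y)|\le K'\|y-x\|^\beta\qquad\text{for all }x\in\mathbb U_b,\ y\in\mathbb R^b. \tag{5.9}$$

If $\|y\|>2$, then $\|y-x\|\ge1$, and (5.9) follows from $|P_x(y)|\le K\sum_{j\le k}|y-x|_1^j/j!$. Otherwise put $v:=y-z$. Applying Taylor's formula on the segment $[x,z]$ to each directional derivative gives
$$|P_z(y)-P_x(y)|=\Big|\sum_{j\le k}\frac{\partial_v^j(g-P_x)(z)}{j!}\Big|\le K\sum_{j\le k}\frac{|v|_1^j\,|z-x|_1^{\beta-j}}{j!}.$$
Both $\|v\|$ and $\|z-x\|$ are at most $\|y-x\|$, and $|\cdot|_1\le\sqrt b\,\|\cdot\|$. This proves (5.9).

Let $Z\sim\mathcal N(0,I_b)$ and $c_j:=(-1)^{j-1}\binom{k+1}{j}$, and define
$$u(t):=\sum_{j=1}^{k+1}c_j\,\mathbb E\,\tilde g\Big(\frac{t+\sqrt{j^2-1/4}\;Z}{a}\Big),\qquad\text{so that}\qquad\varphi*u(ax)=\sum_{j=1}^{k+1}c_j\,\mathbb E\,\tilde g(x+jZ/a).$$
Differences of order $k+1$ annihilate $P_x$, so $\sum_jc_jP_x(x+jZ/a)=P_x(x)=g(x)$. By (5.9),
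$$|\varphi*u(ax)-g(x)|\le CK'a^{-\beta}\,\mathbb E\|Z\|^\beta\le CKb^\beta a^{-\beta}.$$
Finally, averaging translates does not increase the $L^2$ norm, and $\tilde g$ vanishes outside $[-2,2]^b$. Hence $\|u\|_2\le2^{k+1}\|\tilde g(\cdot/a)\|_2\le2^{k+1}K'(4a)^{b/2}$. ∎

## References

[BSW99] A. Barron, M. J. Schervish and L. Wasserman. The consistency of posterior distributions in nonparametric problems. *Ann. Statist.* **27** (1999).

[CR24] I. Castillo and T. Randrianarisoa. Deep horseshoe Gaussian processes. arXiv:2403.01737.

[ES13] M. Eberts and I. Steinwart. Optimal regression rates for SVMs using Gaussian kernels. *Electron. J. Stat.* **7** (2013).

[GGV00] S. Ghosal, J. K. Ghosh and A. W. van der Vaart. Convergence rates of posterior distributions. *Ann. Statist.* **28** (2000).

[JT21] S. Jiang and S. T. Tokdar. Variable selection consistency of Gaussian process regression. *Ann. Statist.* **49** (2021).

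[KL93] J. Kuelbs and W. V. Li. Metric entropy and the small ball problem for Gaussian measures. *J. Funct. Anal.* **116** (1993).

[Küh11] T. Kühn. Covering numbers of Gaussian reproducing kernel Hilbert spaces. *J. Complexity* **27** (2011).

[NJG20] B. Ning, S. Jeong and S. Ghosal. Bayesian linear regression for multivariate responses under group sparsity. *Bernoulli* **26** (2020).

[OBL24] E. Odin, F. Bachoc and A. Lagnoux. Contraction rates and projection subspace estimation with Gaussian process priors in high dimension. arXiv:2403.03540, version dated July 2025.

[SF21] I. Steinwart and S. Fischer. A closer look at covering number bounds for Gaussian kernels. *J. Complexity* **62** (2021). arXiv:1912.11741.

[Tok11] S. T. Tokdar. Dimension adaptability of Gaussian process models with variable selection and projection. arXiv:1112.0716.

[VZ09] A. W. van der Vaart and J. H. van Zanten. Adaptive Bayesian estimation using a Gaussian random field with inverse Gamma bandwidth. *Ann. Statist.* **37** (2009).

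[Wal04] S. Walker. New approaches to Bayesian consistency. *Ann. Statist.* **32** (2004).

[Whi34] H. Whitney. Analytic extensions of differentiable functions defined in closed sets. *Trans. Amer. Math. Soc.* **36** (1934).
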